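\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\It}{\widetilde I_\lambda}
\newcommand{\Cs}{\mathcal{C}_s^0(\overline\Omega)}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
\textbf{\large Short Proofs of Existence and Multiplicity for the Critical Concave-convex Fractional $p$-Laplacian Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the problem
\[
(-\Delta)_p^s u=\lambda |u|^{q-2}u+|u|^{p_s^*-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
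\]
with $0<s<1<q<p$, $n>sp$ and $p_s^*=\frac{np}{n-sp}$. We give short proofs of three theorems of W.~Zhang: the dichotomy for positive solutions, and the existence of two positive solutions and of infinitely many solutions for small $\lambda$. The dichotomy follows from the fact that monotone iteration lowers the energy. The second solution comes from taking the pointwise maximum of the first solution and a bubble, instead of their sum; this also removes the earlier restrictions on $p$, $q$ and $n$. In a supplementary section we obtain two positive solutions for every $\lambda$ below the extremal value.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain. This paper deals with the equation
\begin{equation}\tag{$P_\lambda$}
\begin{cases}
(-\Delta)_p^s u=\lambda |u|^{q-2}u+|u|^{r-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
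under the standing assumptions
\[
s\in(0,1),\qquad 1<q<p,\qquad n>sp,\qquad \lambda>0,\qquad r:=p_s^*=\frac{np}{n-sp}.
\]
Write $|\cdot|_m$ for the $L^m$ norm. We work in the reflexive space $X=W_0^{s,p}(\Omega)$ of those $u\in L^p(\R^n)$ which vanish a.e.\ outside $\Omega$ and satisfy
\[
\|u\|^p:=\int_{\R^{2n}}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dxdy<\infty .
\]
It embeds continuously in $L^r(\Omega)$ and compactly in $L^m(\Omega)$ for $1\le m<r$, see \cite{DPV}. The operator $A=(-\Delta)_p^s:X\to X^*$ is the derivative of $\frac1p\|\cdot\|^p$, that is,
\[
\langle Au,\varphi\rangle=\int_{\R^{2n}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dxdy .
\]
Equations and inequalities involving $A$ are understood weakly. The solutions of $(P_\lambda)$ are thus the critical points of
\[
I_\lambda(u)=\frac1p\|u\|^p-\frac\lambda q|u|_q^q-\frac1r|u|_r^r,\qquad u\in X.
\]
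With $\mathrm d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$, the space $\Cs$ consists of the $u\in C(\overline\Omega)$ for which $u/\mathrm d_\Omega^s$ extends continuously to $\overline\Omega$. Its norm is $|u/\mathrm d_\Omega^s|_\infty$.

The following works are the closest to ours.
\begin{itemize}
\item For the Laplacian, Ambrosetti, Brezis and Cerami \cite{ABC} found a value $\Lambda$ such that there are two positive solutions for $\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. Barrios, Colorado, Servadei and Soria \cite{BCSS} proved the same for $(-\Delta)^s$.
\item The $p$-Laplacian was treated by Garc\'{\i}a Azorero and Peral \cite{GP91,GP94} and by Garc\'{\i}a Azorero, Manfredi and Peral \cite{GMP}. In the critical case their second positive solution requires conditions on $p$ and $q$. Such conditions also appear in the work of Bhakta, Biswas and Das \cite{BBD} on mixed local and nonlocal operators.
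\item For $(P_\lambda)$, Zhang \cite[Theorems 1.1, 1.3 and 1.5]{Z} proved Theorems \ref{T1}--\ref{T3} below, the second one under the extra assumptions
\begin{equation}\label{extra}
p\ge2,\qquad p-1<q<p,\qquad n>\frac{sp(q+1)}{q+1-p}.
\end{equation}
The journal version is due to Ye and Zhang \cite{YZ}. Multiplicity of positive solutions is also the subject of Daoues, Hammami and Saoudi \cite{DHS}; we know only the abstract of that paper and make no comparison with it.
\end{itemize}

Our purpose is to prove all three theorems of \cite{Z} by simpler arguments. No result of \cite{Z,YZ} is used. We begin with the dichotomy.

\begin{theorem}\label{T1}
Let $\partial\Omega$ be of class $C^{1,1}$. There is $\Lambda\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $\lambda>\Lambda$, then $(P_\lambda)$ has no positive solution.
\item[(ii)] If $0<\lambda<\Lambda$, then $(P_\lambda)$ has a minimal positive solution $u_\lambda$. One has $u_\lambda<u_\mu$ in $\Omega$ for $\lambda<\mu<\Lambda$, and $\|u_\lambda\|_{\Cs}\to0$ as $\lambda\to0^+$.
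\item[(iii)] The pointwise limit $u_\Lambda=\lim_{\lambda\to\Lambda^-}u_\lambda$ belongs to $X$ and is a positive solution of $(P_\Lambda)$.
\end{itemize}
\end{theorem}

As in \cite{ABC}, the bound needed for (iii) comes from negative energy. In \cite{Z} it is reached through an auxiliary family of local minimizers in the $\Cs$ topology. We note instead that each step of the iteration defining $u_\lambda$ lowers the energy, so $u_\lambda$ itself has negative energy. Moreover, a single comparison gives both the starting point of the iteration and the finiteness of $\Lambda$. Hopf's lemma, the isolation of the first eigenvalue and uniqueness for the purely concave problem are no longer needed.

\begin{theorem}\label{T2}
Let $\partial\Omega$ be of class $C^{1,1}$. There is $\lambda^*>0$ such that $(P_\lambda)$ has at least two positive solutions whenever $0<\lambda<\lambda^*$.
\end{theorem}

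The difficulty here is to keep a mountain pass level below the compactness threshold. The usual path adds a concentrating function $w$ to $u_\lambda$. The norm of the sum must then be expanded, and in \cite{Z} a hole is first cut in $u_\lambda$; these computations are the source of \eqref{extra}. We use the path $t\mapsto\max\{u_\lambda,tw\}$ and the elementary inequality
\[
\|\max\{u,v\}\|^p\le\|u\|^p+\|v\|^p-\|\min\{u,v\}\|^p .
\]
There are no cross terms to estimate. The last term has the favourable sign, and by Sobolev's inequality it outweighs the error made in truncating the bubble. We do not need $u_\lambda$ to be a local minimizer, so we use neither the equivalence of Sobolev and H\"older minimizers nor the Ghoussoub--Preiss theorem.

\begin{theorem}\label{T3}
Let $\Omega$ be any bounded domain. There is $\lambda^{**}>0$ such that, for $0<\lambda<\lambda^{**}$, problem $(P_\lambda)$ has solutions $u_j$, $j\ge1$, with $I_\lambda(u_j)<0$ and $I_\lambda(u_j)\to0$.
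\end{theorem}

We follow the genus method of Clark \cite{C}, as do \cite{GP91,Z}. The minimax levels tend to zero because the relevant sublevel sets are precompact in $L^q(\Omega)\setminus\{0\}$. This replaces the decomposition of $X$ in \cite{Z}.

It is left open in \cite[Remark 1.4]{Z} whether one can take $\lambda^*=\Lambda$. One further lemma settles this. It plays no part in the proofs of Theorems \ref{T1}--\ref{T3}.

\begin{theorem}\label{T4}
Theorem \ref{T2} holds with $\lambda^*=\Lambda$.
\end{theorem}

\begin{remark}
Our two elementary tools are known. The descent property \eqref{descent} is the principle behind the DC algorithm in optimization \cite{PL}. The inequality for maximum and minimum is the submodularity of the energy, familiar from obstacle problems, see e.g.\ \cite{GM}; we are not aware of an earlier use of it for a critical level estimate. The idea that a bubble gains energy from a positive background is classical for $p=2$, see \cite{T,ABC}.
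\end{remark}

Section \ref{S2} lists the standard facts that we use. Theorems \ref{T1}--\ref{T3} are proved in Sections \ref{S3}--\ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\section{Notations and Preliminaries}\label{S2}
The letters $C,C_1,\dots$ stand for positive constants. We write $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $v^+=v\vee0$. Since $|v^+(x)-v^+(y)|\le|v(x)-v(y)|$, dominated convergence shows that these operations are continuous on $X$. Put
\[
f_\lambda(t)=\lambda(t^+)^{q-1}+(t^+)^{r-1},\qquad F_\lambda(t)=\int_0^tf_\lambda,\qquad \It(v)=\frac1p\|v\|^p-\int_\Omega F_\lambda(v)\,dx .
\]

\subsection{The Sobolev inequality and its minimizers}
Let $S$ be the infimum of $\|v\|^p/|v|_r^p$ over $L^r(\R^n)\setminus\{0\}$, and set
\[
\Theta=S^{\frac n{sp}},\qquad J(v)=\frac1p\|v\|^p-\frac1r|v|_r^r .
\]
Note that $\frac1p-\frac1r=\frac sn$. Sobolev's inequality takes the form
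\begin{equation}\label{sob}
\big(|v|_r^r/\Theta\big)^{p/r}\le\|v\|^p/\Theta .
\end{equation}
If $|v|_r^r\le\Theta$, it gives $|v|_r^r\le\|v\|^p$. Hence
\begin{equation}\label{small}
J(v)\ge\frac sn\|v\|^p\qquad\text{if }|v|_r^r\le\Theta,\text{ and in particular if }\|v\|^p\le\Theta .
\end{equation}
The next result is due to Brasco, Mosconi and Squassina \cite{BMS}; see also \cite[Section 2]{MPSY}.

\begin{lemma}\label{bubble}
There is a positive, radial, radially nonincreasing function $U$ on $\R^n$ with $\|U\|^p=|U|_r^r=\Theta$. For some $c_1,c_2>0$ it satisfies
\[
c_1|x|^{-\beta}\le U(x)\le c_2|x|^{-\beta}\quad\text{for }|x|\ge1,\qquad\text{where }\beta=\frac{n-sp}{p-1}.
\]
\end{lemma}

\subsection{Further standard results}
For $g\in L^{r/(r-1)}(\Omega)$ the equation $Av=g$ has exactly one solution $A^{-1}g\in X$, the minimizer of the strictly convex functional $\frac1p\|v\|^p-\int_\Omega gv$. We have $A(tv)=t^{p-1}Av$ for $t>0$. The \emph{comparison principle} \cite[Proposition 2.10]{IMS16} says that $Au\le Av$ implies $u\le v$ for $u,v\in X$.

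A bounded sequence in $L^m$, $1<m<\infty$, which converges a.e.\ also converges weakly. Together with Fatou's lemma, this shows that if $\{v_j\}$ is bounded in $X$ and $v_j\to v$ a.e., then
\begin{equation}\label{weak}
v\in X,\qquad \|v\|\le\liminf_{j\to\infty}\|v_j\|,\qquad \langle Av_j,\varphi\rangle\to\langle Av,\varphi\rangle\quad\text{for all }\varphi\in X .
\end{equation}

\begin{lemma}\label{reg}
Let $\partial\Omega$ be of class $C^{1,1}$ and $u\in X$.
\begin{itemize}
\item[(i)] If $u$ solves $(P_\lambda)$, then $u\in L^\infty(\Omega)$.
\item[(ii)] If $Au\in L^\infty(\Omega)$, then $u\in\Cs$.
\item[(iii)] If $0\le Au\in L^\infty(\Omega)$ and $u\ne0$, then $u>0$ at every point of $\Omega$.
\end{itemize}
\end{lemma}
Part (i) is in \cite[Theorem 3.3, Remark 3.4]{CMS}, and (iii) is the strong minimum principle \cite{DQ}. From (ii) our estimates use only that $u\in C(\overline\Omega)$ and $|u|\le C\mathrm d_\Omega^s$ \cite[Theorems 1.1 and 4.4]{IMS16}. The continuity of $u/\mathrm d_\Omega^s$ up to the boundary is proved in \cite{IMS20} for $p\ge2$ and in \cite{IM} for $p<2$. By comparison and Lemma \ref{reg}, the nonzero critical points of $\It$ are exactly the positive solutions of $(P_\lambda)$.

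Let $E\in C^1(X)$. A \emph{$(PS)_c$ sequence} is one with $E(v_j)\to c$ and $E'(v_j)\to0$ in $X^*$. We use the mountain pass theorem and the equivariant deformation lemma in the following forms, see \cite[Chapter 2 and Lemma 3.1]{W}.

\begin{lemma}\label{MP}
Let $c$ be the infimum, over all continuous paths in $X$ from $v_0$ to $v_1$, of the maximum of $E$ on the path. If $c>\max\{E(v_0),E(v_1)\}$, then $E$ has a $(PS)_c$ sequence.
\end{lemma}

\begin{lemma}\label{def}
Let $E$ be even, $b\in\R$ and $\varepsilon,\rho>0$. Suppose that $\|E'(v)\|_{X^*}\ge16\varepsilon/\rho$ whenever $\|v\|\le2\rho$ and $|E(v)-b|\le2\varepsilon$. Then there is an odd continuous map from $\{\|v\|\le\rho,\ E(v)\le b+\varepsilon\}$ into $\{\|v\|\le2\rho,\ E(v)\le b-\varepsilon\}$.
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S3}
By a \emph{supersolution} of $(P_\lambda)$ we mean a function $w\in X$, continuous and positive in $\Omega$, with $Aw\ge f_\lambda(w)$. By Lemma \ref{reg}, every positive solution of $(P_\mu)$ with $\mu\ge\lambda$ is one.

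\begin{lemma}\label{sub}
For each $\lambda>0$ there is $v_0\in X$, positive in $\Omega$, such that $Av_0\le f_\lambda(v_0)$, $\It(v_0)<0$, and $v_0\le w$ for every supersolution $w$ of $(P_\lambda)$. For large $\lambda$ there is no supersolution.
\end{lemma}
\begin{proof}
Fix a closed ball $B\subset\Omega$. By Lemma \ref{reg}, a positive multiple $\psi$ of $A^{-1}\mathbf 1_B$ satisfies
\[
\min_B\psi=1,\qquad A\psi=K\mathbf 1_B\quad\text{for some }K>0 .
\]
Let $\tau=(\lambda/K)^{1/(p-q)}$ and $v_0=\tau\psi$. Then $Av_0=\lambda\tau^{q-1}\mathbf 1_B\le\lambda v_0^{q-1}\le f_\lambda(v_0)$. Testing with $v_0$ gives $\|v_0\|^p\le\lambda|v_0|_q^q$, so $\It(v_0)<0$ because $q<p$.

Let $w$ be a supersolution and $m=\min_Bw>0$. Define $t>0$ by $Kt^{p-1}=f_\lambda(m)$. Then $Aw\ge f_\lambda(m)\mathbf 1_B=A(t\psi)$, so $w\ge t\psi$, and in particular $m\ge t$. Therefore
\[
Kt^{p-1}\ge\lambda t^{q-1}+t^{r-1},\qquad\text{which forces}\qquad \tau\le t\le K^{1/(r-p)} .
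\]
Thus $w\ge v_0$, and $\lambda=K\tau^{p-q}\le K^{(r-q)/(r-p)}$.
\end{proof}

\begin{proposition}\label{min}
If $(P_\lambda)$ has a supersolution, then it has a positive solution $u_\lambda$ lying below all supersolutions. Moreover, with $C$ independent of $\lambda$,
\begin{equation}\label{bound}
\It(u_\lambda)<0\qquad\text{and}\qquad\|u_\lambda\|^{p-q}\le C\lambda .
\end{equation}
\end{proposition}
\begin{proof}
Starting from $v_0$ of Lemma \ref{sub}, define $v_{k+1}=A^{-1}f_\lambda(v_k)$. As $f_\lambda$ is nondecreasing, comparison and induction give $v_k\le v_{k+1}\le w$ for every supersolution $w$. Since $\frac1p\|\cdot\|^p$ and $F_\lambda$ are both convex,
\begin{equation}\label{descent}
\It(v_{k+1})-\It(v_k)\le\langle Av_{k+1},v_{k+1}-v_k\rangle-\int_\Omega f_\lambda(v_k)(v_{k+1}-v_k)\,dx=0 .
\end{equation}
Hence $\It(v_k)\le\It(v_0)<0$, and so $\frac1p\|v_k\|^p\le\int_\Omega F_\lambda(w)\,dx$. By \eqref{weak} and dominated convergence, the pointwise limit $u_\lambda$ of $v_k$ solves $(P_\lambda)$ and satisfies $\It(u_\lambda)\le\It(v_0)<0$. Also $v_0\le u_\lambda\le w$ for every supersolution $w$. Finally,
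\[
0>\It(u_\lambda)-\frac1r\langle\It'(u_\lambda),u_\lambda\rangle=\frac sn\|u_\lambda\|^p-\lambda\Big(\frac1q-\frac1r\Big)|u_\lambda|_q^q\ge\frac sn\|u_\lambda\|^p-C\lambda\|u_\lambda\|^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Lambda$ be the supremum of those $\lambda$ for which $(P_\lambda)$ has a supersolution. Then (i) holds, and $\Lambda<\infty$ by Lemma \ref{sub}. Proposition \ref{min} gives the minimal positive solution $u_\lambda$ for every $\lambda\in(0,\Lambda)$.

Let $e=A^{-1}1\in\Cs$ and $M=(2\lambda|e|_\infty^{q-1})^{1/(p-q)}$. For small $\lambda$,
\[
f_\lambda(Me)\le\tfrac12M^{p-1}+(M|e|_\infty)^{r-1}\le M^{p-1}=A(Me).
\]
So $Me$ is a supersolution. This shows that $\Lambda>0$ and that $\|u_\lambda\|_{\Cs}\le M\|e\|_{\Cs}\to0$ as $\lambda\to0^+$.

If $\lambda<\mu<\Lambda$, then $u_\mu$ is a supersolution of $(P_\lambda)$, so $u_\lambda\le u_\mu$. Since $u_\lambda$ is bounded and $f_\mu(t)/f_\lambda(t)=1+\frac{\mu-\lambda}{\lambda+t^{r-q}}$ for $t>0$, there is $\kappa>1$ with
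\[
Au_\mu\ge f_\mu(u_\lambda)\ge\kappa^{p-1}f_\lambda(u_\lambda)=A(\kappa u_\lambda).
\]
Thus $u_\mu\ge\kappa u_\lambda>u_\lambda$ in $\Omega$, which completes (ii).

As $\lambda\to\Lambda^-$, the functions $u_\lambda$ increase, and they stay bounded in $X$ by \eqref{bound}. By \eqref{weak} and dominated convergence, their limit lies in $X$ and solves $(P_\Lambda)$. This is (iii).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}
We first recall why the energy is submodular.

\begin{lemma}\label{lattice}
For $u,v\in X$ one has $\|u\vee v\|^p+\|u\wedge v\|^p\le\|u\|^p+\|v\|^p$.
\end{lemma}
\begin{proof}
We compare the integrands at $(x,y)$. They agree unless $u-v$ has opposite signs at the two points, say $u(x)>v(x)$ and $u(y)<v(y)$. In that case the increments on the left are $u(x)-v(y)$ and $v(x)-u(y)$. They lie between the increments $v(x)-v(y)$ and $u(x)-u(y)$ on the right, and they have the same sum. The convexity of $|\cdot|^p$ gives the claim.
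\end{proof}

The next lemma is the main step.

\begin{lemma}\label{level}
Let $u\in X$ be continuous and positive in $\Omega$. There is $w\in X\setminus\{0\}$, $w\ge0$, such that
\[
\sup_{t\ge0}\It(u\vee tw)<\It(u)+\frac sn\Theta\qquad\text{and}\qquad\lim_{t\to\infty}\It(u\vee tw)=-\infty .
\]
\end{lemma}
\begin{proof}
We may assume $0\in\Omega$. Fix $\delta>0$ with $\overline{B_\delta(0)}\subset\Omega$ and $\int_{B_\delta(0)}u^r\,dx\le\Theta$. With $U$ and $\beta$ from Lemma \ref{bubble}, let
\[
\alpha=\frac nr=\frac{p-1}{p}\,\beta,\qquad U_\varepsilon(x)=\varepsilon^{-\alpha}U(x/\varepsilon),\qquad w=(U_\varepsilon-m_\varepsilon)^+,
\]
where $m_\varepsilon$ is the value of $U_\varepsilon$ on $|x|=\delta$. Then $\|U_\varepsilon\|^p=|U_\varepsilon|_r^r=\Theta$, the function $w$ vanishes outside $B_\delta(0)$, and $m_\varepsilon\le C\varepsilon^{\beta-\alpha}\to0$ as $\varepsilon\to0$. Below, $\varepsilon$ is small and the constants do not depend on $\varepsilon$ or $t$.

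We have $(u\vee tw)^r+(u\wedge tw)^r=u^r+(tw)^r$ and $(u\vee tw)^q\ge u^q$. So Lemma \ref{lattice} gives
\[
\It(u\vee tw)\le\It(u)+J(tw)-J(u\wedge tw).
\]
By the choice of $\delta$, inequality \eqref{small} applies to $u\wedge tw$. Hence
\begin{equation}\label{key}
\It(u\vee tw)-\It(u)\le J(tw)-\frac sn\,S\,|u\wedge tw|_r^p\qquad\text{for all }t\ge0 .
\end{equation}
In particular, the left side tends to $-\infty$ as $t\to\infty$.

\smallskip\noindent
\textbf{Step 1.} \emph{The loss is $o(\varepsilon^\alpha)$.} Since $\beta(r-1)=n+\frac{sp}{p-1}>n$, the function $U^{r-1}$ is integrable, and $\int U_\varepsilon^{r-1}dx=C\varepsilon^\alpha$. Clearly $\|w\|^p\le\Theta$, and $w^r\ge U_\varepsilon^r-rm_\varepsilon U_\varepsilon^{r-1}$ by convexity. Therefore
\begin{equation}\label{loss}
J(tw)\le\frac{t^p}p\Theta-\frac{t^r}r\big(\Theta-Cm_\varepsilon\varepsilon^\alpha\big)\le\frac sn\Theta+C_1m_\varepsilon\varepsilon^\alpha ,
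\end{equation}
where the second inequality follows by maximizing in $t$.

\smallskip\noindent
\textbf{Step 2.} \emph{The gain is at least of order $\varepsilon^\alpha$.} On the ball $|x|\le\varepsilon^{1/p}$, Lemma \ref{bubble} gives
\[
U_\varepsilon(x)\ge c_1\varepsilon^{-\alpha}\big(\varepsilon^{1/p-1}\big)^{-\beta}=c_1 ,
\]
and so $w\ge c_1/2$. For $t\ge\frac12$ we thus have $u\wedge tw\ge\min\{c_1/4,\ \inf_{B_\delta(0)}u\}>0$ on this ball, whose measure is $C\varepsilon^{n/p}$. Consequently
\begin{equation}\label{gain}
\frac sn\,S\,|u\wedge tw|_r^p\ge C_2\big(\varepsilon^{n/p}\big)^{p/r}=C_2\varepsilon^\alpha\qquad\text{for }t\ge\tfrac12 .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{Conclusion.} For $t\ge\frac12$, by \eqref{loss} and \eqref{gain}, the right side of \eqref{key} is at most $\frac sn\Theta-(C_2-C_1m_\varepsilon)\varepsilon^\alpha$. For $t\le\frac12$, by the first inequality in \eqref{loss}, it is at most $\big(\frac{2^{-p}}p-\frac{2^{-r}}r\big)\Theta+Cm_\varepsilon\varepsilon^\alpha$. Both bounds are less than $\frac sn\Theta$ when $\varepsilon$ is small.
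\end{proof}

Next comes the usual Brezis--Lieb alternative. In order to prove it only once, we consider functionals
\begin{equation}\label{class}
E(v)=\frac1p\|v\|^p-\frac1r|v^\sharp|_r^r-\int_\Omega H(x,v)\,dx .
\end{equation}
Here $v^\sharp$ stands either for $v$ or for $v^+$. The function $H$ is measurable in $x$ and $C^1$ in $t$, with $H(\cdot,0)$ bounded and $|\partial_tH(x,t)|\le C(1+|t|^{q-1})$. Both $I_\lambda$ and $\It$ have this form.

\begin{lemma}\label{PS}
Let $\{v_j\}$ be a $(PS)_c$ sequence of $E$. Then $E$ has a critical point $v$ such that, along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $v_j\to v$ in $X$ and $E(v)=c$;
\item[(ii)] $\lim_j\|v_j\|^p\ge\Theta$ and $E(v)\le c-\frac sn\Theta$.
\end{itemize}
\end{lemma}
\begin{proof}
The sequence is bounded, because $E(v_j)-\frac1r\langle E'(v_j),v_j\rangle\ge\frac sn\|v_j\|^p-C(1+\|v_j\|^q)$. Pass to a subsequence such that $v_j\to v$ a.e.\ and in $L^q(\Omega)$, and $\|v_j-v\|^p\to\ell$. By \eqref{weak} and the fact preceding it, $E'(v)=0$. The Brezis--Lieb lemma \cite{BL}, applied in $L^p(\R^{2n})$ and in $L^r(\Omega)$, gives
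\[
\|v_j\|^p=\|v\|^p+\ell+o(1),\qquad |v_j^\sharp|_r^r=|v^\sharp|_r^r+|v_j^\sharp-v^\sharp|_r^r+o(1).
\]
The terms containing $H$ converge. Hence $\langle E'(v_j),v_j\rangle\to0=\langle E'(v),v\rangle$ yields $|v_j^\sharp-v^\sharp|_r^r\to\ell$, and then $c=E(v)+\frac sn\ell$. As $|v_j^\sharp-v^\sharp|\le|v_j-v|$, inequality \eqref{sob} gives $(\ell/\Theta)^{p/r}\le\ell/\Theta$. So $\ell=0$ or $\ell\ge\Theta$.
\end{proof}

Fix $\rho>0$ with $(2\rho)^p<\Theta$. By \eqref{small},
\begin{equation}\label{ball}
\It(v)\ge I_\lambda(v)\ge\frac sn\|v\|^p-\frac\lambda q|v|_q^q\qquad\text{for }\|v\|\le2\rho .
\end{equation}
Hence there are $a,\lambda^{**}>0$ such that
\begin{equation}\label{ring}
\It(v)\ge I_\lambda(v)\ge a\qquad\text{for }\rho\le\|v\|\le2\rho\text{ and }0<\lambda<\lambda^{**}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{bound} we can choose $0<\lambda^*\le\min\{\Lambda,\lambda^{**}\}$ such that $\|u_\lambda\|<\rho$ for all $\lambda<\lambda^*$. Fix such a $\lambda$ and recall that $\It(u_\lambda)<0$. Apply Lemma \ref{level} to $u_\lambda$, and take $T$ so large that $u_\lambda\vee Tw$ has negative energy and norm greater than $\rho$. Let $c$ be the mountain pass level of $\It$ between $u_\lambda$ and $u_\lambda\vee Tw$. Every path joining these points meets the sphere $\|v\|=\rho$, and $t\mapsto u_\lambda\vee tw$ is one such path. Therefore
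\[
0<a\le c<\It(u_\lambda)+\frac sn\Theta .
\]
Lemmas \ref{MP} and \ref{PS} provide a critical point $v$ of $\It$ with
\[
\It(v)=c>0\qquad\text{or}\qquad\It(v)\le c-\frac sn\Theta<\It(u_\lambda)<0 .
\]
In either case $v\notin\{0,u_\lambda\}$, so $v$ is a second positive solution.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}
Let $\Sigma$ be a closed symmetric subset of a Banach space with $0\notin\Sigma$. Its genus $\ind\Sigma$ is the least $k$ for which there is an odd continuous map $\Sigma\to\R^k\setminus\{0\}$, with $\ind\varnothing=0$. We recall three properties from \cite{AR}: an odd continuous map $\Sigma\to\Sigma'$ forces $\ind\Sigma\le\ind\Sigma'$; compact sets have finite genus; a sphere centred at $0$ in a $j$-dimensional space has genus $j$.

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{PS}, \eqref{ball} and \eqref{ring} use no regularity of $\partial\Omega$. Let $0<\lambda<\lambda^{**}$, and for $c<0$ and $j\ge1$ put
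\[
\Sigma_c=\{v\in X:\|v\|\le\rho,\ I_\lambda(v)\le c\},\qquad b_j=\inf\{c<0:\ind\Sigma_c\ge j\}.
\]
By \eqref{ball}, $\Sigma_c$ is empty when $|c|$ is large. Since $q<p$, the functional $I_\lambda$ has a negative maximum on any sufficiently small sphere about $0$ in a given $j$-dimensional subspace. Thus $-\infty<b_j<0$.

By \eqref{ball} again, $|v|_q^q\ge q|c|/\lambda$ on $\Sigma_c$. The closure of $\Sigma_c$ in $L^q(\Omega)$ is therefore a compact symmetric set which avoids $0$, and so $\ind\Sigma_c<\infty$. For $j>\ind\Sigma_c$ we have $b_j\ge c$. As $c<0$ is arbitrary, $b_j\to0$.

Suppose that $b_j$ is not a critical value. Since $(2\rho)^p<\Theta$, Lemma \ref{PS} shows that the ball $\|v\|\le2\rho$ contains no $(PS)_{b_j}$ sequence. So Lemma \ref{def} applies with $b=b_j$ and some $\varepsilon\in(0,|b_j|)$. By \eqref{ring}, the resulting odd map sends $\Sigma_{b_j+\varepsilon}$ into $\Sigma_{b_j-\varepsilon}$. This gives $j\le\ind\Sigma_{b_j+\varepsilon}\le\ind\Sigma_{b_j-\varepsilon}<j$, which is absurd. Hence every $b_j$ is a critical value of $I_\lambda$.
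\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}
The three theorems of \cite{Z} are now proved. Lemma \ref{level} holds for every $\lambda$, so the main task in reaching all $\lambda<\Lambda$ is to replace the barrier \eqref{ring}. We do this by splitting a function along a strict supersolution, in the spirit of Alama \cite{Al}. Fix $\lambda\in(0,\Lambda)$ and write $u=u_\lambda$, $\bar u=u_\Lambda$. Both functions are bounded, and $u\le\bar u$.

\begin{lemma}\label{barrier}
There are $\gamma>1$ and $C_1,C_2>0$ such that every $v\in X$ with $v\ge\bar u$ satisfies
\[
\It(v)-\It(\bar u)\ge C_1\|z\|^p-C_2\|z\|^r,\qquad\text{where }z=(v-\gamma\bar u)^+ .
\]
\end{lemma}
\begin{proof}
Let $D=\frac1p(\|v\|^p-\|\bar u\|^p)$ and $V=\Lambda\bar u^{q-p}+\bar u^{r-p}$, so that $A\bar u=V\bar u^{p-1}$. As $\lambda<\Lambda$ and $\bar u$ is bounded, we can fix $\theta\in(0,1)$ and $\gamma\in(1,2)$, both close to $1$, with
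\begin{equation}\label{theta}
\lambda\bar u^{q-p}+(\gamma^2\bar u)^{r-p}\le\theta V\quad\text{in }\Omega .
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{We show that $\int_\Omega(F_\lambda(v)-F_\lambda(\bar u))\,dx\le\theta D+C\|z\|^r$.} The discrete Picone inequality \cite{BF} states that
\[
|a-b|^{p-2}(a-b)\Big(\frac{\xi^p}{a^{p-1}}-\frac{\zeta^p}{b^{p-1}}\Big)\le|\xi-\zeta|^p\qquad\text{for }a,b>0,\ \xi,\zeta\ge0 .
\]
For $\varphi_k=(v\wedge k)^p/(\bar u+\frac1k)^{p-1}\in X$ it gives $\langle A\bar u,\varphi_k\rangle\le\|v\wedge k\|^p\le\|v\|^p$. By monotone convergence, $\int_\Omega Vv^p\le\|v\|^p$. Since $\int_\Omega V\bar u^p=\|\bar u\|^p$, we get $\frac1p\int_\Omega V(v^p-\bar u^p)\le D$.

If $t>\gamma^2\bar u$, then $t\le\frac\gamma{\gamma-1}(t-\gamma\bar u)$. Together with \eqref{theta}, this shows that
\[
f_\lambda(t)\le\theta Vt^{p-1}+C\big((t-\gamma\bar u)^+\big)^{r-1}\qquad\text{for all }t\ge\bar u(x).
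\]
The claim follows by integrating over $\bar u(x)\le t\le v(x)$ and $x\in\Omega$.

\smallskip\noindent
\textbf{Step 2.} \emph{We show that $\|z\|^p\le CD$.} Consider the continuous, $p$-homogeneous functions on $\R^2$
\[
R(a,b)=\frac{|b|^p-|a|^p}p-|a|^{p-2}a(b-a),\qquad Q(a,b)=|b-\gamma a|^p+|a|^{p-2}a(b-\gamma a).
\]
We have $R\ge0$, with equality only for $a=b$, while $Q(a,a)=\big((\gamma-1)^p-(\gamma-1)\big)|a|^p<0$ for $a\ne0$. So $R$ is positive on the compact set $\{a^2+b^2=1,\ Q\ge0\}$, and hence $Q\le CR$ on $\R^2$.

Take $a=\bar u(x)-\bar u(y)$ and $b=v(x)-v(y)$. Then $z(x)-z(y)=\omega(b-\gamma a)$ for some $\omega\in[0,1]$, so
\[
|z(x)-z(y)|^p+|a|^{p-2}a\,(z(x)-z(y))\le\omega Q(a,b)\le CR(a,b).
\]
Integration against $|x-y|^{-n-sp}dxdy$ gives $\|z\|^p+\langle A\bar u,z\rangle\le C\big(D-\langle A\bar u,v-\bar u\rangle\big)$. Both pairings are nonnegative, which proves the claim.

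\smallskip
By Step 1, $\It(v)-\It(\bar u)\ge(1-\theta)D-C\|z\|^r$, and Step 2 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
To exclude the trivial solution we truncate below $u$. Let
\[
g(x,t)=f_\lambda(t\vee u(x)),\qquad G(x,t)=F_\lambda(u(x))+\int_{u(x)}^tg(x,\tau)\,d\tau,
\]
and $E(v)=\frac1p\|v\|^p-\int_\Omega G(x,v)\,dx$. This functional has the form \eqref{class} with $v^\sharp=v^+$, and $E(v)=\It(v)$ for $v\ge u$. A critical point $v$ satisfies $Av\ge f_\lambda(u)=Au$. Hence $v\ge u$, and $v$ is a positive solution of $(P_\lambda)$. Assume, for contradiction, that $u$ is the only critical point of $E$.

For $t\le\bar u(x)$ the function $g$ is bounded, so $E$ is coercive and weakly lower semicontinuous on $\mathcal K=\{v\in X:v\le\bar u\}$. Let $v$ minimize $E$ on $\mathcal K$, and put $v'=A^{-1}g(\cdot,v)$. Since $g(\cdot,v)\le f_\lambda(\bar u)\le A\bar u$, we have $v'\in\mathcal K$. As $G$ is convex in $t$ and $\|\cdot\|^p$ is strictly convex, the computation \eqref{descent} gives $E(v')<E(v)$ unless $v'=v$. Thus $v$ is a critical point, and so $\min_{\mathcal K}E=E(u)$.

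Now let $v\in X$ be arbitrary and $N(v)=\|(v-\gamma\bar u)^+\|$. Lemma \ref{lattice}, and Lemma \ref{barrier} applied to $v\vee\bar u$, give
\[
E(v)\ge E(v\wedge\bar u)+E(v\vee\bar u)-E(\bar u)\ge E(u)+C_1N(v)^p-C_2N(v)^r .
\]
Hence $\inf_{\{N=\rho_0\}}E>E(u)$ for some small $\rho_0>0$. The function $N$ is continuous and $N(u)=0$. With $w$ from Lemma \ref{level} and $T$ large, we have $N(u\vee Tw)\ge S^{1/p}|(Tw-\gamma\bar u)^+|_r>\rho_0$ and $E(u\vee Tw)<E(u)$. The mountain pass level $c$ of $E$ between $u$ and $u\vee Tw$ therefore satisfies
\[
E(u)<c<E(u)+\frac sn\Theta .
\]
Lemmas \ref{MP} and \ref{PS} yield a critical point $v$ with $E(v)=c>E(u)$ or $E(v)\le c-\frac sn\Theta<E(u)$. In both cases $v\ne u$, a contradiction.
\end{proof}

\end{document}
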